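# An Infinite Hierarchy of Lexicographic Supermartingales for ω-Regular Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura and Unno arranged supermartingale certificates for almost-sure ω-regular properties into a hierarchy. They characterised the scalar and the distribution-valued certificates, but not the lexicographic ones in between. We determine the power of the lexicographic certificates. (1) On countable, finitely branching Markov chains, a certificate with $m$ components exists exactly when a certain capacity vanishes at infinity. (2) Every additional component verifies new problems, even when components may be arbitrary functions. An explicit test computes the least number of components for a class of random walks. It also shows that both inclusions left unresolved in the original hierarchy are strict. (3) Without finite branching, the existence of a certificate is $\Sigma^1_1$-complete for every $m\ge3$ and for unrestricted $m$, so no Borel criterion exists. For $m\le2$ it remains arithmetical.

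## 1 Introduction

### 1.1 Background and Motivation

Checking an ω-regular property of a probabilistic program reduces, by a product with an automaton, to checking Streett pairs $(A,B)$ on a Markov chain. Such a pair requires that $A$ be visited finitely often or $B$ infinitely often. Streett supermartingales (SSMs) [1] certify that this happens almost surely.

Kura and Unno [8] introduced generalised Streett supermartingales (GSSMs), progress-measure supermartingales (PMSMs), lexicographic versions of both, and distribution-valued Streett supermartingales (DVSSMs). Their main result orders the classes of verifiable problems:
$$\mathrm{SSM}\subsetneq\mathrm{GSSM}\subseteq\mathrm{PMSM}\subseteq\mathrm{LexPMSM}=\mathrm{LexGSSM}\subsetneq\mathrm{DVSSM},\qquad \mathrm{GSSM}\ne\mathrm{LexGSSM}.$$
They also showed that GSSMs capture positive recurrence and DVSSMs capture null recurrence, that is, almost-sure satisfaction.

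**Limitations of existing work.** The lexicographic certificates are the strongest ones in this hierarchy that have a synthesis algorithm, yet their power has not been characterised. Later work gave complete rules of a different form [2] and decomposed a lexicographic certificate into scalar ones [15]. Neither says which chains have such a certificate, or how many components it needs. On deterministic systems one component always suffices, and the separating example in [8] needs only two.

### 1.2 Our Contributions

The *dimension* of a problem is the least number of components of a LexGSSM for it. Let $\mathrm{Lex}_m$ be the class of problems of dimension at most $m$. We allow arbitrary measurable components, so our lower bounds apply to every choice of templates. Figure 1 shows the refined hierarchy.

| Class | Vanishes at infinity on $A$ | Witness of strictness |
|---|---|---|
| DVSSM | hitting probability | [8, Example 4.12] |
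| LexGSSM $=\bigcup_m\mathrm{Lex}_m$ | $\mathrm{cap}_m$ for some $m$ | unbounded dimensions |
| $\mathrm{Lex}_m$, $m\ge2$ | $\mathrm{cap}_m$ | Corollary 4.2 |
| GSSM $=\mathrm{Lex}_1$ | $\mathrm{cap}_1$ (expected visits) | |

*Figure 1. Each class strictly contains those below it. The middle column is an exact criterion for normal, finitely branching problems (Section 3).*

**Ideas behind the results.** Each component may give up on the states that more significant components have ranked. These states therefore stop the chain, but they must themselves be visited rarely. The capacity $\mathrm{cap}_m$ measures the total price of $m$ such stages. For a random walk, each stage buys one exponential in the growth that the next stage can handle. With infinite branching, the choice of where to stop can encode a branch of a tree.

Our results are as follows.

- We characterise $\mathrm{Lex}_m$ for every $m$ on finitely branching chains (Theorem 3.3).
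- We compute the dimension of birth–death walks with an auxiliary counter (Theorem 4.1). This gives $\mathrm{Lex}_1\subsetneq\mathrm{Lex}_2\subsetneq\cdots$ and $\mathrm{GSSM}\subsetneq\mathrm{PMSM}\subsetneq\mathrm{LexPMSM}$.
- We prove that no Borel property of countable chains separates dimension at most three from infinite dimension, and that three is optimal (Theorem 5.1). Some computable chain has a three-component certificate but no hyperarithmetical one (Corollary 5.4).

## 2 Preliminaries

### 2.1 Markov Chains and Streett Pairs

A *problem* is a Markov chain $(X_k)$ on a measurable space $S$ with a measurable Streett pair $(A,B)$. Several pairs are certified separately, so we consider one. In a *termination problem*, the states of $B$ are absorbing and $A=S\setminus B$.

Write $(\mathbb Xr)(x)=\mathbb E_x[r(X_1)]$, $\tau_D=\min\{k\ge0:X_k\in D\}$, and
$$U(C\mid D)(x)=\mathbb E_x\big[\#\{k<\tau_D:X_k\in C\}\big].$$
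This quantity is countably additive in $C$ and antitone in $D$. It is the least $u\ge0$ with $u\ge\chi_C+\mathbb Xu$ outside $D$, and it satisfies this inequality with equality [8, Proposition 3.4]. A function is called *finite* if it is finite at every state.

A problem is *positively recurrent* if $U(A\mid B)$ is finite. It is *null recurrent* if, from every state, almost surely only finitely many visits to $A$ precede $\tau_B$. The latter is equivalent to almost-sure satisfaction of the pair from every state [8, Lemma 3.3].

### 2.2 Lexicographic Supermartingales

**Definition 2.1** ([8, Definition 4.9]). A *LexGSSM with $m$ components* is a measurable $r\colon S\to[0,\infty)^m$ such that every $x\notin B$ satisfies one of the following.

1. For some $l$, we have $\mathbb Xr_l(x)\le r_l(x)-1$ and $\mathbb Xr_i(x)\le r_i(x)$ for all $i<l$.
2. We have $x\notin A$ and $\mathbb Xr_i(x)\le r_i(x)$ for all $i$.

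The *dimension* $\dim$ is the least such $m\ge1$, or $\infty$ if there is none.

Finite dimension implies null recurrence [8, Theorem 4.10]. For termination problems, LexGSSMs are the lexicographic ranking supermartingales of [3].

An *$m$-layering* is a sequence of measurable sets $D_0=B$ and $D_1,\dots,D_m\supseteq B$ such that $A\subseteq D_m$ and every $U(D_i\mid D_{i-1})$ is finite. Replacing $D_i$ by $D_0\cup\dots\cup D_i$ gives a *nested* layering. The *level* $\lambda(x)$ is the least $i$ with $x\in D_i$, or $\infty$ if there is none.

The next lemma is the decomposition observed by Takisaka, Qing and Zhang [15, Section 2.2], combined with the completeness of GSSMs for positive recurrence.

**Lemma 2.2.** *We have $\dim\le m$ if and only if an $m$-layering exists.*

*Proof.* Given $r$, let $D_i$ consist of $B$ and the states satisfying condition 1 with some $l\le i$. Then $r_i\ge\chi_{D_i}+\mathbb Xr_i$ outside $D_{i-1}$, so $U(D_i\mid D_{i-1})\le r_i$. Conversely, for a nested layering put $r_i=U(D_i\mid D_{i-1})$. A state of level $l\in\{1,\dots,m\}$ satisfies condition 1, and a state of level $\infty$ satisfies condition 2. ∎

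## 3 Capacities and Lexicographic Supermartingales

In this section $S$ is countable. We replace the search for a layering by a condition that mentions only finite sets.

### 3.1 Capacities

Call a problem *normal* if $U(\{z\}\mid B)$ is finite for every $z$. Assuming this loses nothing. Let $R$ be the set of $z\notin B$ from which the chain almost surely returns to $z$ before reaching $B$. The chain never leaves $R$. If $R$ meets $A$, then null recurrence fails and $\dim=\infty$. Otherwise $(A,B\cup R)$ is normal and has the same dimension, since we can add $R$ to every layer or delete it from every layer.

For finite $F\subseteq S$, put $U_F(C\mid D)=\sum_{x\in F}U(C\mid D)(x)$.

**Definition 3.1.** The *$m$-th capacity* of a finite set $W$ is
$$\mathrm{cap}_m^F(W)=\inf\sum_{i=1}^mU_F(K_i\mid B\cup K_{i-1}),$$
where the infimum ranges over finite sets with $K_0=\emptyset$ and $K_m=W$. A function $g$ of finite sets *vanishes at infinity on $A$* if for every $\delta>0$ there is a finite $Z$ such that $g(W)<\delta$ for all finite $W\subseteq A\setminus Z$.

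Since $\mathbb P_x[\tau_{K'}<\tau_B]\le\mathbb P_x[\tau_K<\tau_B]+U(K'\mid B\cup K)(x)$, we have
$$U_F(W\mid B)=\mathrm{cap}_1^F(W)\ge\mathrm{cap}_2^F(W)\ge\dots\ge\sum_{x\in F}\mathbb P_x[\tau_W<\tau_B].$$
For a normal problem, vanishing of the first term for all $F$ is positive recurrence. Vanishing of the last term is null recurrence, because $\mathbb P_x[\tau_{A\setminus Z}<\tau_B]$ decreases to the probability of infinitely many visits to $A$ before $\tau_B$ as $Z$ exhausts $S$. The capacities thus interpolate between the two criteria of [8].

### 3.2 A Criterion for Finitely Branching Chains

A chain is *finitely branching* if every state has finitely many successors.

**Lemma 3.2.** *Let the problem be normal and let $D\supseteq B$.*

1. *If $Z$ is finite and disjoint from $B$, then*
$$U(C\mid D\setminus Z)\le U(C\mid D)+\sum_{z\in Z}\big(1+\mathbb XU(C\mid D)(z)\big)\,U(\{z\}\mid B).$$
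2. *If $W$ is finite and $D\supseteq D'\supseteq B$, then $U_F(W\mid D)$ is the infimum of $U_F(W\mid D'\cup K)$ over finite $K\subseteq D\setminus D'$.*

*Proof.* For 1, cut the run before $\tau_{D\setminus Z}$ at its visits to $Z$. The remaining pieces avoid $D$, and each piece except the first starts just after a visit to $Z$. Apply the Markov property. For 2, let $K$ increase to $D\setminus D'$ and use dominated convergence, which applies because $U_F(W\mid B)<\infty$. ∎

**Theorem 3.3.** *For a normal, finitely branching problem, $\dim\le m$ if and only if $\mathrm{cap}_m^F$ vanishes at infinity on $A$ for every finite $F$. The "if" direction does not need finite branching.*

*Proof.* *If.* Let finite sets $F_k$ increase to $S$. Choose finite sets $Z_k$ increasing to $S$ such that $\mathrm{cap}_m^{F_k}(W)<2^{-k}$ for all finite $W\subseteq A\setminus Z_k$. Let $K_0^k,\dots,K_m^k$ witness this bound for $W=A\cap(Z_{k+1}\setminus Z_k)$.

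Put $D_i=B\cup\bigcup_kK_i^k$, and add the finite set $A\cap Z_1$ to $D_m$. Then $A\subseteq D_m$, and
$$U(D_i\mid D_{i-1})(x)\le U(Z_1\mid B)(x)+\sum_kU(K_i^k\mid B\cup K_{i-1}^k)(x).$$
Every term is finite by normality. The $k$-th summand is below $2^{-k}$ as soon as $x\in F_k$. Hence the $D_i$ form a layering.

*Only if.* Fix a layering, $F$ and $\delta>0$. We construct sets $D_i'=D_i\setminus Z_i$, where $Z_0=\emptyset$ and each $Z_i$ is finite and disjoint from $B$.

Given $D'_{i-1}$, Lemma 3.2(1) shows that $U(D_i\mid D'_{i-1})$ is finite, since by finite branching $\mathbb X$ preserves finiteness. Thus $\sum_{y\in D_i}U_F(\{y\}\mid D'_{i-1})$ converges, and we can choose $Z_i$ with $U_F(D_i'\mid D'_{i-1})<\delta$.

Now let $W\subseteq A\setminus Z_m$ be finite, and put $K_m=W\subseteq D'_m$. For $i=m,\dots,1$, Lemma 3.2(2) gives a finite $K_{i-1}\subseteq D'_{i-1}\setminus B$ with $U_F(K_i\mid B\cup K_{i-1})<\delta$. In particular $K_0=\emptyset$. Therefore $\mathrm{cap}_m^F(W)<m\delta$. ∎

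## 4 The Lexicographic Dimension of Random Walks

We now compute the dimension for a family of programs and deduce that the hierarchy is infinite.

### 4.1 A Test for the Dimension

Let $(c_n)_{n\ge1}$ be positive numbers with $\kappa^{-1}\le c_{n+1}/c_n\le\kappa$ for some $\kappa$. Put
$$\pi_n=c_n+c_{n+1},\qquad p_n=\frac{c_{n+1}}{\pi_n},\qquad q_n=\frac{c_n}{\pi_n},\qquad\rho_n=\sum_{k=1}^n\frac1{c_k},\qquad c_n^*=\max_{k\le n}c_k .$$
We assume $\rho_n\to\infty$, which is equivalent to almost-sure termination of the following program.

```
while n > 0:
    j := 0
    while prob(1/2): j := j + 1
    if prob(p_n) then n := n + 1 else n := n - 1
```

Formally, $\mathcal W_c$ is the termination problem on $\mathbb N^2$ with $B=\{n=0\}$. From $(n,j)$ with $n\ge1$ it moves to $(n,j+1)$, $(n+1,0)$ and $(n-1,0)$ with probabilities $1/2$, $p_n/2$ and $q_n/2$. A *round* is one iteration of the outer loop.

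Let $L_k$ be the $k$-fold iterate of $t\mapsto\log(1+t)$, with $L_0(t)=t$.

**Theorem 4.1.** *The problem $\mathcal W_c$ has dimension one if and only if $\sum_nc_n<\infty$. If $\inf_nc_n=0$, its dimension is at most two. If $\inf_nc_n>0$ and $m\ge2$, then $\dim\le m$ if and only if at least one of the following holds:*
$$(\mathrm S_m)\quad\sum_n\frac{L_{m-1}(c_n^*)^2}{c_n\,\rho_n^2}<\infty,\qquad\qquad(\mathrm H_m)\quad m\ge3\ \text{ and }\ \liminf_n\frac{L_{m-2}(c_n)^2}{\rho_n}=0.$$

We first draw the consequences for the hierarchy.

**Corollary 4.2.** *For $k\ge0$ and $c_n=\prod_{r<k}(1+L_r(n))$, the problem $\mathcal W_c$ has dimension exactly $k+2$. Hence $\mathrm{Lex}_m\subsetneq\mathrm{Lex}_{m+1}$ for every $m\ge1$.*

*Proof.* For $k=0$ we have $c_n=1$ and $\rho_n=n$, so $(\mathrm S_2)$ holds. Let $k\ge1$. Then $1/c_n=L_k'(n)$, so $\rho_n=L_k(n)+O(1)$. Also $L_r(c_n)\asymp L_r(n)$ for $r\ge1$. The terms in $(\mathrm S_m)$ therefore have order $L_{m-1}(n)^2L_k'(n)/L_k(n)^2$, and their sum converges exactly when $m-1>k$. Condition $(\mathrm H_m)$ holds exactly when $m-2>k$. ∎

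For a priority function $p\colon S\to\{1,\dots,d\}$, a PMSM [8, Definition 5.5] has $d$ components. At each $x$, its first $p(x)$ components must satisfy condition 1 of Definition 2.1 or, if $p(x)$ is even, may instead all be non-increasing in expectation.

**Corollary 4.3.** $\mathrm{GSSM}\subsetneq\mathrm{PMSM}\subsetneq\mathrm{LexPMSM}$.

*Proof.* Encode a termination problem as in [8, Lemma 2.7], with priority 2 on $B$ and 3 on $A$. The first three components of a PMSM form a LexGSSM. Conversely, the certificate built from a 3-layering in Lemma 2.2 vanishes on $B$, and gives a PMSM when padded with a zero component. So a PMSM exists exactly when $\dim\le3$. A LexPMSM exists exactly when $\dim<\infty$ [8, Propositions 5.13 and 5.14]. Apply Corollary 4.2 with $k=0$ and $k=2$. ∎

### 4.2 Reduction to Killing Rates

Let $(Y_k)$ be the value of $n$ at the start of successive rounds, with transition operator $Q$ and hitting times $\tau_y$. We use standard facts about birth–death chains [11, Chapter 2]. The walk is reversible with respect to $\pi$, and $\rho_{Y_k}$ is a martingale. For $x,n>y$,
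$$\mathbb E_x\big[\#\{k<\tau_y:Y_k=n\}\big]=\pi_n\,(\rho_{\min(x,n)}-\rho_y).\tag{1}$$

A *rate* is a function $\varepsilon\colon\{1,2,\dots\}\to[0,1]$, which we read as a killing probability. Define
$$G_\varepsilon g(x)=\mathbb E_x\sum_{k<\tau_0}g(Y_k)\prod_{l<k}(1-\varepsilon(Y_l)).$$
If $u\ge0$ satisfies $u\ge g+(1-\varepsilon)Qu$ on $\{n\ge1\}$, then iteration gives $G_\varepsilon g\le u$.

**Lemma 4.4.** *The problem $\mathcal W_c$ has $\dim\le m$ if and only if there are rates $\varepsilon_0=0,\varepsilon_1,\dots,\varepsilon_m=1$ such that every $G_{\varepsilon_{i-1}}\varepsilon_i$ is finite.*

*Proof.* Given a layering, let $\varepsilon_i(n)$ be the probability that a round at $n$ meets $D_i$. The length of a round is independent of its direction. So $G_{\varepsilon_{i-1}}\varepsilon_i(x)$ is the expected number of rounds that meet $D_i$ while all earlier rounds avoid $D_{i-1}$. All but one of these rounds contain a visit to $D_i$ before $\tau_{D_{i-1}}$. Hence $G_{\varepsilon_{i-1}}\varepsilon_i(x)\le1+U(D_i\mid D_{i-1})(x,0)$.

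Given rates, put $D_i=B\cup\{(n,j):n\ge1,\ 2^{-j}\le2\varepsilon_i(n)\}$. A round at $n$ meets $D_i$ with probability at least $\varepsilon_i(n)$, and spends expected time at most $4\varepsilon_i(n)$ there. Thus $U(D_i\mid D_{i-1})(x,0)\le4G_{\varepsilon_{i-1}}\varepsilon_i(x)$. From $(x,j)$, the next round starts after two steps on average, so $U(D_i\mid D_{i-1})$ is finite everywhere. ∎

By (1), $G_0g$ is finite exactly when $\sum_n\pi_ng(n)<\infty$. This proves the first assertion of Theorem 4.1. We also have
$$\varepsilon(n)=1\text{ for infinitely many }n\quad\Longrightarrow\quad G_\varepsilon1\text{ is finite},\tag{2}$$
because the killed walk is confined to a finite interval. If $\inf c_n=0$, take $\varepsilon_1$ to be the indicator of an infinite set on which $\pi$ is summable. This proves the second assertion.

For the third assertion, we rescale so that $c_n\ge1$. This changes neither the chain nor the two conditions. We use repeatedly that $L_r$ is subadditive, and that $L_r(st)\le L_r(s)+L_r(t)$ for $r\ge1$.

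Call a nondecreasing $f\colon[0,\infty)\to[0,\infty)$ *slow* if $\int_1^\infty(f(t)/t)^2\,dt<\infty$. Constants and $L_1$ are slow. Slowness is preserved by sums, by positive multiples and by the substitution $t\mapsto2t$. Put $c^*(t)=\max\{c_n:\rho_n\le t\}$, with $\max\emptyset=0$. Integrating over the intervals $[\rho_n,\rho_{n+1})$ shows that $(\mathrm S_m)$ holds exactly when $L_{m-1}\circ c^*$ is slow.

**Lemma 4.5.**

1. *Every slow $f$ satisfies $f(t)=o(\sqrt t)$.*
2. *If $b_n\ge0$ and $\liminf b_n^2/\rho_n=0$, then some slow $f$ has $f(\rho_n)\ge b_n$ for infinitely many $n$.*
3. *A nondecreasing, locally absolutely continuous $\varphi\ge0$ with $\varphi'\in L^2(0,\infty)$ is slow.*
4. *Every slow $f$ is dominated by a concave $\varphi$ as in 3 with $\varphi(t)\ge(1+t)^{1/3}$ and $\varphi'(t)\ge\frac13(1+t)^{-2/3}$.*

*Proof.* For 1, note that $f(t)^2/t\le\int_t^\infty(f(s)/s)^2ds$. For 2, sum the functions $b_n\chi_{[\rho_n,\infty)}$ over a subsequence along which $\sum b_n/\sqrt{\rho_n}<\infty$, and use Minkowski's inequality.

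Hardy's inequalities [5, Theorems 327 and 328] state that if $g\in L^2(0,\infty)$, then so are $t^{-1}\int_0^tg$ and $\int_t^\infty g(s)s^{-1}ds$. The first gives 3. The second gives 4 with
$$\varphi(t)=f(1)+(1+t)^{1/3}+\int_1^\infty\min(t,s)\,f(s)\,s^{-2}\,ds .\qquad∎$$

### 4.3 Constructing the Certificates

**Proposition 4.6.** *Let $k\ge2$ and let $f$ be slow. There are rates $\varepsilon_0=0,\varepsilon_1,\dots,\varepsilon_k$ such that every $G_{\varepsilon_{i-1}}\varepsilon_i$ is finite and $\varepsilon_k(n)=1$ whenever $L_{k-1}(c_n)\le f(\rho_n)$.*

Under $(\mathrm S_m)$, apply this with $k=m$ and $f=L_{m-1}\circ c^*$. Under $(\mathrm H_m)$, apply it with $k=m-1$ and $f$ from Lemma 4.5(2), and then use (2). In both cases Lemma 4.4 gives $\dim\le m$.

*Proof.* Take $\varphi$ from Lemma 4.5(4), and put
$$\varphi_n=\varphi(\rho_n),\qquad\gamma_n=(\varphi_{n+1}-\varphi_n)^2+(\varphi_n-\varphi_{n-1})^2 .$$
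Cauchy–Schwarz gives $c_n(\varphi_n-\varphi_{n-1})^2\le\int_{\rho_{n-1}}^{\rho_n}\varphi'^2$, so $\sum\pi_n\gamma_n<\infty$. Concavity gives $\mathbb E_n[\varphi_{Y_1}]\le\varphi_n$ and $\gamma_n\ge1/(9\varphi_n^4c_n^2)$.

*Choice of the rates.* Let $\exp_r$ be the $r$-fold iterate of $\exp$. For $r\ge1$ and constants $C,p\ge1$, there is an $a$ with
$$C\exp_r(s)^p\le\exp_r(a(s+1))\qquad\text{for all }s\ge0.\tag{3}$$
This is clear for $r=1$, and follows in general by taking logarithms and using induction.

For constants $a_2,\dots,a_k\ge1$ and $1\le i<k$, define
$$\psi_i(s)=\exp_{i-1}(a_{i+1}(s+1)),\qquad T_{i+1}=e^{\psi_i},\qquad M_i(s)=1+\sup_{[0,s+1]}\psi_i'^2+\sup_{[0,s+1]}|\psi_i''| .$$
By (3), we can choose $a_k$ so that $T_k(s)\ge9\exp_{k-1}(s)^6$. For $i\ge2$, the function $M_i(s)$ is bounded by a constant times a power of $\exp_{i-1}(a_{i+1}(s+2))$. So we can choose $a_{k-1},\dots,a_2$ in this order to ensure $T_i\ge2M_i$. The function $M_1$ is constant, and we put $T_1=2M_1$. Finally, let
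$$\varepsilon_i(n)=\min\{1,\ T_i(\varphi_n)\gamma_n\}.$$
If $L_{k-1}(c_n)\le f(\rho_n)$, then $c_n\le\exp_{k-1}(\varphi_n)$, and hence $\varepsilon_k(n)=1$. Also $\sum\pi_n\varepsilon_1(n)<\infty$, so $G_0\varepsilon_1$ is finite.

*The drift inequality.* Fix $1\le i<k$, and put $u(n)=T_{i+1}(\varphi_n)$. We claim that
$$(1-\varepsilon_i)\,Qu\le(1-\varepsilon_i/2)\,u.\tag{4}$$
This is trivial where $\varepsilon_i(n)=1$. Elsewhere $M_i(\varphi_n)\gamma_n\le\varepsilon_i(n)/2<1$. Then $|\varphi_{Y_1}-\varphi_n|\le1$, and $\Delta=\psi_i(\varphi_{Y_1})-\psi_i(\varphi_n)$ satisfies $|\Delta|\le1$. Taylor's formula, together with $\psi_i'\ge0$ and $\mathbb E_n[\varphi_{Y_1}]\le\varphi_n$, gives
$$Qu(n)/u(n)=\mathbb E_n[e^\Delta]\le1+\mathbb E_n[\Delta]+\mathbb E_n[\Delta^2]\le1+M_i(\varphi_n)\gamma_n\le1+\varepsilon_i(n)/2 .$$
This proves (4), and so $G_{\varepsilon_i}(\varepsilon_iu)\le2u$. Since $T_i,T_{i+1}\ge1$, we have $\varepsilon_{i+1}\le\varepsilon_iu$. Hence $G_{\varepsilon_i}\varepsilon_{i+1}$ is finite. ∎

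### 4.4 The Lower Bound

The next proposition completes the proof of Theorem 4.1.

**Proposition 4.7.** *If $m\ge2$, $\dim\le m$ and $(\mathrm H_m)$ fails, then $(\mathrm S_m)$ holds.*

*Proof.* Take rates from Lemma 4.4, and put $V_i(t)=\sum_{n:\rho_n\le t}\pi_n\varepsilon_i(n)$. We show by induction that $L_{i-1}\circ V_i$ is slow for $1\le i\le m$. This suffices because $V_m\ge c^*$. The function $V_1$ is bounded, which is the base case. Assume the claim for some $i<m$, and write $\varepsilon=\varepsilon_i$.

*Step 1: $\varepsilon(n)\le1/2$ for all large $n$.* For $i=1$ this follows from $\sum\pi_n\varepsilon(n)<\infty$. For $i\ge2$, if $\varepsilon(n)>1/2$, then $c_n\le2V_i(\rho_n)$. By Lemma 4.5(1),
$$L_{m-2}(c_n)\le L_{i-1}(c_n)\le2L_{i-1}(V_i(\rho_n))=o(\sqrt{\rho_n}).$$
As $(\mathrm H_m)$ fails, this happens only finitely often.

*Step 2: survival probabilities control $V_{i+1}$.* Fix $x\ge1$ such that $\varepsilon(n)\le1/2$ for $n\ge x$. For these $n$, put
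$$h(n)=\mathbb E_n\prod_{l<\tau_x}(1-\varepsilon(Y_l)).$$
This function is positive and nonincreasing. Reversing the first-passage paths from $n$ to $x$ gives $G_\varepsilon\chi_{\{n\}}(x)\ge\pi_nh(n)/(2\pi_x)$. The factor $1/2$ accounts for exchanging the killing factors at the two endpoints.

Finiteness of $G_\varepsilon\varepsilon_{i+1}(x)$ now yields $\sum_{n\ge x}\pi_nh(n)\varepsilon_{i+1}(n)<\infty$. Since $h$ is nonincreasing, there is a constant $C$ with
$$L_1(V_{i+1}(\rho_N))\le C+\log(1/h(N))\qquad(N\ge x).\tag{5}$$

*Step 3: the case $i=1$.* For $n>x$, let $w_n=1-h(n)/h(n-1)$. This is the probability of being killed on the way from $n$ to $n-1$. By (1) and a union bound, $c_nw_n\le\sum_{k\ge n}\pi_k\varepsilon(k)$, which tends to zero. Conditioning on the first step gives
$$1-w_n=(1-\varepsilon(n))\big(q_n+p_n(1-w_{n+1})(1-w_n)\big),$$
and therefore
$$c_nw_n+c_{n+1}w_nw_{n+1}\le c_{n+1}w_{n+1}+\pi_n\varepsilon(n).\tag{6}$$
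Summing (6) shows that $\sum c_{n+1}w_nw_{n+1}<\infty$. Multiplying (6) by $w_n\le1$ and summing again shows that $\sum c_nw_n^2<\infty$. As $w_n\to0$, it follows that $\sum c_n\log^2(1-w_n)<\infty$.

The last sum equals $\int\varphi'^2$ for the piecewise linear function $\varphi$ that vanishes on $[0,\rho_x]$ and has $\varphi(\rho_n)=\log(1/h(n))$ for $n\ge x$. By Lemma 4.5(3) and (5), $L_1\circ V_2$ is slow.

*Step 4: the case $i\ge2$.* For $N>x$, let $N'$ be least with $\rho_{N'}\ge2\rho_N$. Start the walk at $N$, and let $\Omega=\{\tau_x<\tau_{N'}\}$. Optional stopping gives $\mathbb P_N[\Omega]\ge1/2$. By (1),
$$\mathbb E_N\Big[\chi_\Omega\sum_{l<\tau_x}\varepsilon(Y_l)\Big]\le\rho_NV_i(2\rho_N).$$
Since $1-\varepsilon\ge e^{-2\varepsilon}$ on $\{n\ge x\}$, Jensen's inequality conditional on $\Omega$ gives $h(N)\ge\frac12\exp(-4\rho_NV_i(2\rho_N))$. By (5), $L_1(V_{i+1}(t))\le C'+4tV_i(2t)$ for all large $t$. Applying $L_{i-1}$ gives
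$$L_i(V_{i+1}(t))\le C'+L_{i-1}(4t)+L_{i-1}(V_i(2t)),$$
and the right-hand side is slow. ∎

**Remark 4.8.** The dimension is not determined by the law of the termination time. Deleting the variable $j$ leaves a lazy walk on $\mathbb N$ with the same termination time. If $\inf c_n>0$, then (1) shows inductively that every layer of this walk is finite, so its dimension is $\infty$. In particular, the symmetric walk has infinite dimension without $j$, as in [8, Example 4.12], and dimension two with $j$.

## 5 The Complexity of Having a Certificate

Theorem 3.3 assumes finite branching. We show that no comparable criterion covers all countable chains.

Identify the states with natural numbers. A property of problems is *arithmetical* if it has a first-order arithmetical definition relative to $A$, $B$ and the transition probabilities. Such a property is Borel. A problem is *computable* if $A$ and $B$ are decidable and the transition probabilities are uniformly computable reals.

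**Theorem 5.1.**

1. *On finitely branching problems, $\dim\le m$ and $\dim<\infty$ are arithmetical. On all countable problems, $\dim\le1$ and $\dim\le2$ are arithmetical.*
2. *On computable problems, $\dim<\infty$ and each property $\dim\le m$ with $m\ge3$ are $\Sigma^1_1$-complete. This holds even when $B$ is known to be reached almost surely. No Borel set contains all countable problems of dimension at most three and none of infinite dimension.*
3. *Part 2 holds for termination problems, with four in place of three.*

### 5.1 The Arithmetical Cases

Each $U(C\mid D)(x)$ is the supremum of its truncations to paths of length at most $n$ through the first $n$ states. Normalisation and the criterion of Theorem 3.3 are therefore arithmetical, as is positive recurrence. It remains to treat $\dim\le2$ for a normal problem.

Call $K\subseteq S$ a *witness* for $(F,z)$ if $U_F(K\mid B)<\infty$ and $\mathbb XU(A\mid B\cup K)(z)<\infty$. Let $E$ be the set of $z\notin B$ such that, for some finite $F$, the pair $(F,z)$ has no witness.

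Each truncation depends on finitely many bits of $K$. By König's lemma, a witness exists exactly when there is an integer $C$ such that, for every $n$, some $K$ makes both $n$-th truncations at most $C$. Thus $E$ is arithmetical, and the next proposition proves part 1.

**Proposition 5.2.** *A normal problem has $\dim\le2$ if and only if $U(E\mid B)$ is finite and, for every finite $F$, the function*
$$W\longmapsto\inf_{K\text{ finite}}\big[U_F(K\mid B)+U_F(W\mid B\cup E\cup K)\big]$$
*vanishes at infinity on $A$.*

*Proof.* For the "if" direction, repeat the construction in Theorem 3.3 and add $E$ to $D_1$.

Conversely, let $D$ be the first layer of a 2-layering. Then $D$ is a witness for every $(F,z)$ with $z\notin D$. So $E\subseteq D$, and $U(E\mid B)$ is finite.

Fix $F$ and $\delta>0$. Choose a finite $Y\subseteq D\setminus B$ with $U_F(D\setminus Y\mid B)<\delta$. Let $D^*$ be the union of $D$ and one witness for $(F,y)$ for each $y\in Y\setminus E$. Choose a finite $Y'\subseteq D^*\setminus D$ with $U_F(D^*\setminus(D\cup Y')\mid B)<\delta$. Put
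$$Z=(Y\setminus E)\cup Y',\qquad D'=D^*\setminus Z .$$
Then $D'\supseteq B\cup E$ and $U_F(D'\setminus E\mid B)<2\delta$.

Every $z\in Z$ satisfies $\mathbb XU(A\mid D^*)(z)<\infty$, so $U(A\mid D')$ is finite by Lemma 3.2(1). Choose a finite $Z_0$ with $U_F(A\setminus Z_0\mid D')<\delta$. For finite $W\subseteq A\setminus Z_0$, Lemma 3.2(2) gives a finite $K\subseteq D'\setminus E$ with $U_F(W\mid B\cup E\cup K)<\delta$. The displayed infimum is thus below $3\delta$. ∎

### 5.2 Encoding a Tree

A *network* is a countable acyclic graph with holding times $t(v)\ge1$ and edge weights $w(v,v')$ satisfying $\sum_{v'}w(v,v')\le1$. It defines a chain that stays at $v$ with probability $1-1/t(v)$. On leaving $v$, the chain moves to $v'$ with probability $w(v,v')$, and otherwise to an absorbing state $\bot$. We take $B=\{\bot\}$.

A path $v_0\dots v_k$ with $k\ge1$ is *heavy* if the product of its weights is at least $1/t(v_k)$.

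**Lemma 5.3.** *Suppose infinitely many heavy paths have a common first node and distinct last nodes. In any nested layering, all but finitely many of them satisfy $\lambda(v_k)\ge1+\min_{j<k}\lambda(v_j)$.*

*Proof.* Otherwise there is a finite level $i$ such that infinitely many of the paths end at level $i$ and avoid $D_{i-1}$. Each contributes at least $1$ to $U(D_i\mid D_{i-1})(v_0)$. ∎

Fix a tree $T$ of finite sequences $\sigma=(\sigma(1),\dots,\sigma(n))$ of natural numbers. We define networks $M_s$ with distinguished *outputs*. The network $M_0$ is a single output with holding time 1, which we regard as a gadget with one node. The network $M_{s+1}$ consists of disjoint copies $M_s^1,M_s^2,\dots$ of $M_s$, together with the following new nodes.

*Sources.* For each output $y$ of $M_s^i$ and each $a\in\mathbb N$, add a *source* $e$ with *row* $i$ and *value* $a$. Put $w(y,e)=2^{-a-1}$ and $t(e)=2^{a+1}$.

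*Schemes.* There is one scheme of depth 0, and it contains no sources. A scheme of depth $d+1$ is a tuple $(e;H_1,\dots,H_n)$, where $n\ge1$, $e$ is one of the new sources, and the $H_k$ are schemes of depth $d$ such that:

- (a) every source occurring in $H_k$ has row at least $k$;
- (b) no $\sigma\in T$ of length $n$ satisfies $\sigma(k)<\mathrm{val}(H_k)$ for all $k\le n$.

Here $\mathrm{val}(H)$ is the largest value of a source in $H$, or $0$ if there is none.

*Gadgets.* For each scheme, add countably infinitely many *gadgets*, each with one node for every node of the scheme's syntax tree. A node $y$ corresponding to $(e;H_1,\dots,H_n)$, with children $u_1,\dots,u_n$, receives the path
$$e\to u_1\to\dots\to u_n\to y.\tag{7}$$
Its last edge is an *up edge* and has weight 1. The edge into $u_k$ is an *entry edge* and has weight $\theta(u_k)/t(u_k)$. The numbers $\theta(u)>0$ are chosen with sum at most 1 over all new gadget nodes.

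Leaves have holding time 1, and $t(y)$ is the reciprocal of the product of the weights in (7). This defines the holding times by induction on depth and makes every path (7) heavy. The roots of the new gadgets are the outputs of $M_{s+1}$.

Let $M(T)$ be the disjoint union of all $M_s$, with $A$ the set of all gadget nodes. The networks have no infinite path, so $\bot$ is reached almost surely.

Condition (b) is a finite check on $T$. Taking $\theta(u)=2^{-1-\mathrm{code}(u)}$ makes all transition probabilities uniformly computable from $T$. Numbers that code no node are treated as extra absorbing states in $B$. Thus $T\mapsto M(T)$ is computable, and in particular continuous.

### 5.3 Correctness of the Encoding

**Trees without an infinite branch give infinite dimension.** Suppose $T$ has no infinite branch and $M(T)$ has a nested $m$-layering. We show that every copy of $M_s$ has an output of level at least $s+1$. For $s=m$ this contradicts $A\subseteq D_m$.

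The case $s=0$ is trivial. Consider a copy of $M_{s+1}$. By induction and Lemma 5.3, each row $i$ contains a source $e_i$ of level at least $s+1$.

We claim that for all $d\ge0$ and $k\ge1$, some scheme of depth $d$ uses only sources $e_i$ with $i\ge k$. This is clear for $d=0$. Given the claim for $d$, choose schemes $H_j$ of depth $d$ that use only $e_i$ with $i\ge j+k$. The tree
$$\{\sigma\in T:\sigma(j)<\mathrm{val}(H_j)\text{ for all }j\le|\sigma|\}\tag{8}$$
is finitely branching, so it is finite by König's lemma. For large $n$, the tuple $(e_k;H_1,\dots,H_n)$ is therefore a scheme, which proves the claim.

Take such a scheme of depth $s+1$. It has finitely many nodes and infinitely many gadgets. By Lemma 5.3, in one of these gadgets every path (7) satisfies
$$\lambda(y)\ge1+\min\{\lambda(e),\lambda(u_1),\dots,\lambda(u_n)\}.$$
By induction on $d\le s+1$, a node whose scheme has depth $d$ has level at least $d+1$. The root therefore has level at least $s+2$, as required.

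**Trees with an infinite branch give dimension at most three.** Let $b$ be an infinite branch, and put $\beta(i)=\max_{k\le i}b(k)$. Call a source of row $i$ *active* if its value exceeds $\beta(i)$. Call a gadget node *active* if its scheme contains an active source.

Every gadget node that is not a leaf has an inactive child. Otherwise (a) gives $b(k)<\mathrm{val}(H_k)$ for all $k\le n$, contrary to (b).

Assign level 1 to inactive sources, level 2 to inactive gadget nodes, level 3 to active gadget nodes, and level 4 to active sources. Let $D_i$ consist of $B$ and the nodes of level at most $i$. We check that $U(D_i\mid D_{i-1})(x)$ is finite for each node $x$.

A run from $x$ visits only new nodes of the finitely many nested copies that contain $x$. The time spent at $x$, and in the gadget containing $x$ if there is one, has finite expectation. We discard that time.

*Level 1.* The run passes through at most one output of each copy containing $x$. If that copy has index $i$, the output has $\beta(i)+1$ inactive successors. Each contributes at most 1 to the expected time. The relevant indices are determined by $x$, so the total is finite.

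*Levels 2 and 3.* Arrival at $u$ by its entry edge contributes at most $\theta(u)$ to the expected time. These contributions sum to at most 1 for each copy containing $x$. It remains to consider arrivals by up edges.

Before meeting $D_1$, the run can enter a gadget only from an active source. It then enters the path (7) of an active node $y$. All up edges that it subsequently takes in this gadget lead to $y$ or to ancestors of $y$. These nodes are active, so they add nothing to $U(D_2\mid D_1)$. Moreover, before taking any up edge, the run passes through an inactive child of $y$, which lies in $D_2$. So up edges add nothing to $U(D_3\mid D_2)$ either.

*Level 4.* Every successor of a source, other than the source itself, lies in $D_3$.

Hence $D_0,\dots,D_3$ is a layering for $A$, and $D_0,\dots,D_4$ is a layering for the termination problem.

*Proof of Theorem 5.1, parts 2 and 3.* The existence of a layering is a $\Sigma^1_1$ property. The indices of computable trees with an infinite branch form a $\Sigma^1_1$-complete set [14, Chapter 16]. The set of all trees with an infinite branch is not Borel [7, Section 27.A]. We have mapped these trees, computably and continuously, to problems of dimension at most three, and all other trees to problems of infinite dimension. This proves part 2.

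Enlarging $A$ to all nodes cannot decrease the dimension, and the 4-layering above remains available. This proves part 3. ∎

**Corollary 5.4.** *Some computable problem has a LexGSSM with three components, but no hyperarithmetical LexGSSM with any number of components.*

*Proof.* By a theorem of Kleene, some computable tree $T$ has an infinite branch but no hyperarithmetical one [14, Chapter 16]. Then $M(T)$ has dimension at most three. Any certificate yields, by Lemma 2.2, a level function $\lambda$ that is arithmetical in it.

Take the least $s$ for which some copy of $M_{s+1}$ has no output of level at least $s+2$. In this copy, the sources $e_i$ can be found by search using $\lambda$. The claim on the existence of schemes must fail at a least depth $d+1$, for some $k$. The schemes $H_j$ of depth $d$ can again be found by search, and the tree (8) is infinite. It is finitely branching and computable from $\lambda$, so it has a branch arithmetical in $\lambda$. Hence the certificate is not hyperarithmetical. ∎

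## 6 Related Work

**Lexicographic certificates.** Lexicographic ranking supermartingales are due to Agrawal, Chatterjee and Novotný [3]. Kura and Unno [8] extended them to Streett and parity conditions and gave problems of dimension two and of infinite dimension. Weaker non-negativity requirements are studied in [4, 15]. Our results concern the non-negative certificates of [3, 8]. Lemma 2.2 is essentially due to [15].

**Complete proof rules.** Majumdar and Sathiyanarayana [13] gave complete rules for almost-sure termination. Abate, Giacobbe, Ichtchenko and Roy [2] lifted such rules to ω-regular properties of countable chains. These works obtain completeness with other kinds of certificate, whereas we determine the reach of the lexicographic rule itself.

**Hardness of termination.** For programs without nondeterminism, almost-sure and positive almost-sure termination are arithmetical [6]. With nondeterminism, positive almost-sure termination becomes $\Pi^1_1$-complete [12]. The hardness in Theorem 5.1 arises without nondeterminism, from the choice of certificate.

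**Markov chains and ideals.** The iterated logarithms in Corollary 4.2 come from the classical scale at the boundary of recurrence, studied for chains with vanishing drift by Lamperti [9] and by Menshikov, Asymont and Iasnogorodskii [10]. The vanishing condition in Definition 3.1 has the form of the exhaustive ideal of a submeasure, as in Solecki [16]. The union of finite pieces in Theorem 3.3 is a standard device from that theory.

## 7 Conclusions and Future Work

The lexicographic part of the Kura–Unno hierarchy is an infinite strict hierarchy. Capacities describe each of its classes on finitely branching chains. On general countable chains, a Borel description exists for one or two components and for no larger number.

We have not determined the complexity of $\dim\le3$ for infinitely branching termination problems, or the exact arithmetical levels in Theorem 5.1(1). It would also be useful to extend the capacity criterion to Markov decision processes.

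## References

1. A. Abate, M. Giacobbe, D. Roy. Stochastic omega-regular verification and control with supermartingales. CAV 2024.
2. A. Abate, M. Giacobbe, S. Ichtchenko, D. Roy. Complete ω-regular supermartingale certificates. LICS 2026. arXiv:2605.21134.
3. S. Agrawal, K. Chatterjee, P. Novotný. Lexicographic ranking supermartingales: an efficient approach to termination of probabilistic programs. *PACMPL* 2 (POPL), 2018.
4. K. Chatterjee, E. K. Goharshady, P. Novotný, J. Zárevúcky, Đ. Žikelić. On lexicographic proof rules for probabilistic termination. *Formal Aspects of Computing* 35(2), 2023.
5. G. H. Hardy, J. E. Littlewood, G. Pólya. *Inequalities*, 2nd ed. Cambridge University Press, 1952.
6. B. L. Kaminski, J.-P. Katoen. On the hardness of almost-sure termination. MFCS 2015.
7. A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
8. S. Kura, H. Unno. A hierarchy of supermartingales for ω-regular verification. *PACMPL* 10 (PLDI), Article 179, 2026. arXiv:2512.00270.
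9. J. Lamperti. Criteria for the recurrence or transience of stochastic process I. *J. Math. Anal. Appl.* 1, 1960.
10. M. V. Menshikov, I. M. Asymont, R. Iasnogorodskii. Markov processes with asymptotically zero drifts. *Problems of Information Transmission* 31, 1995.
11. R. Lyons, Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.
12. R. Majumdar, V. R. Sathiyanarayana. Positive almost-sure termination: complexity and proof rules. *PACMPL* 8 (POPL), 2024.
13. R. Majumdar, V. R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. *PACMPL* 9 (POPL), 2025.
14. H. Rogers, Jr. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
15. T. Takisaka, H. Qing, L. Zhang. Weakly non-negative supermartingales for omega-regular verification. arXiv:2607.17798, 2026.
16. S. Solecki. Analytic ideals and their applications. *Ann. Pure Appl. Logic* 99, 1999.
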